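# A short proof of space-time analyticity for the anisotropic Navier–Stokes equations in critical $L^p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii and Li proved that the three-dimensional Navier–Stokes equations with only horizontal viscosity have a global space-time analytic solution when the horizontal initial velocity is small and vertically analytic in $L^p$-based Besov spaces, $1\le p<3$. We give a short, self-contained proof by summing a single series. The proof replaces their exponential smallness condition by a polynomial one and gives uniqueness for all $p<3$. Our constants are uniform when the initial radius of analyticity $\rho_0$ is bounded below. We also show that they cannot be uniform as $\rho_0\to0$, which corrects the original statement on this point.

## 1. Introduction

Write $x=(x_h,x_3)$, $u=(u_h,u_3)$ and $\Delta_h=\partial_1^2+\partial_2^2$. We consider, on $\mathbb R^3$,
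$$\partial_tu-\Delta_hu+u\cdot\nabla u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0. \tag{1}$$
Throughout,
$$1\le p<3,\qquad \max\{0,2-4/p\}<\theta<\min\{1,2/p\}. \tag{2}$$

Let $\Delta_{kj}$, $k,j\in\mathbb Z$, be the Littlewood–Paley blocks localizing to $2^{k-1}\le|\xi_h|\le2^{k+1}$ and $2^{j-1}\le|\xi_3|\le2^{j+1}$. For $s\le2/p$ and $\sigma\le1/p$, let $\dot{\mathfrak B}^{s,\sigma}_p$ be the Banach space of tempered distributions $f=\sum\Delta_{kj}f$ with finite norm $\sum_{k,j}2^{sk+\sigma j}\|\Delta_{kj}f\|_{L^p}$. Put
$$A=\dot{\mathfrak B}_p^{\frac2p,\frac1p},\quad K=\dot{\mathfrak B}_p^{\frac2p-1,\frac1p},\quad M=\dot{\mathfrak B}_p^{\frac2p-1+\theta,\frac1p-\theta},\quad L=\dot{\mathfrak B}_p^{\frac2p-2+\theta,\frac1p-\theta}.$$
The spaces $H=K\cap M\cap L$ and $V=K\cap L$ are the data spaces $D^{\rm h}_{p,\theta}$ and $D^{\rm v}_{p,\theta}$ of [FL]. Norms of intersections and of vectors are sums of norms. For a space $X$, set
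$$\|f\|_{X,\rho}=\sum_{n\ge0}\frac{\rho^n}{n!}\|\partial_3^nf\|_X,\qquad \|f\|_{S(X)}=\|f\|_{L^\infty_tX}+\|\nabla_h^2f\|_{L^1_tX}.$$
Call a solution on $[0,T)$ *admissible* if $u_3\in S(L)$ and $\sum_n\frac{\rho^n}{n!}\|\partial_3^nu_h\|_{S(H)}<\infty$ for some $\rho>0$.

**Theorem 1.** *There are $c,C,r>0$, depending only on $p,\theta$, with the following property. Let $\rho_0,\varepsilon>0$. Let $u_0$ be divergence free, with $u_{0,3}\in V$ and*
$$\|u_{0,h}\|_{H,\rho_0}\le\varepsilon,\qquad \varepsilon^\theta\big(\varepsilon+\|u_{0,3}\|_L\big)^{1-\theta}\le c\min\{1,\rho_0\}.$$
*Then (1) has a unique global admissible solution. It is real analytic on $(0,\infty)\times\mathbb R^3$, and*
$$\sum_{\alpha,\beta}\frac{r^{\alpha+|\beta_h|}(\rho_0/2)^{\beta_3}}{\alpha!\,\beta!}\big\|t^{\alpha+|\beta_h|/2}\partial_t^\alpha\partial_x^\beta u_h\big\|_{S(H)}\le C\varepsilon, \tag{3}$$
$$\sum_{\alpha,\beta_h}\frac{r^{\alpha+|\beta_h|}}{\alpha!\,\beta_h!}\big\|t^{\alpha+|\beta_h|/2}\partial_t^\alpha\partial_{x_h}^{\beta_h}u_3\big\|_{S(V)}\le C\|u_{0,3}\|_V+C\varepsilon^2. \tag{4}$$

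We may assume $c\le1$ and $C\ge1/\theta$.

**Corollary 2** (the Fujii–Li theorem). *Let $0<\eta\le(c\min\{1,\rho_0\})^{1/\theta}$. Suppose $\operatorname{div}u_0=0$, $u_{0,3}\in V$ and*
$$\|u_{0,h}\|_{H,\rho_0}\le\eta\exp(-C\|u_{0,3}\|_V). \tag{5}$$
*Then the conclusions of Theorem 1 hold with $\eta$ in place of $\varepsilon$.*

*Proof.* Let $\varepsilon$ be the right side of (5), and let $m=\|u_{0,3}\|_L$. Then $\varepsilon\le\eta$ and $\varepsilon^\theta(\varepsilon+m)^{1-\theta}\le\eta^\theta e^{-m}(1+m)\le\eta^\theta$. ∎

For $\rho_0\ge1$, or for $\rho_0$ above any fixed positive number, this gives [FL, Theorem 1.1] exactly as stated, with uniform constants. As $\rho_0\to0$ our $\eta$ shrinks, whereas [FL] states that the constants depend only on $p,\theta$. That literal statement is false.

**Proposition 3.** *For every $p,\theta$ as in (2), there are no constants $\eta,C,r>0$ such that, for all $\rho_0\in(0,1]$, condition (5) yields a solution satisfying (3) and (4) with $\varepsilon=\eta$.*

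The discrepancy comes from a factor $\rho_0^{-1}$ omitted in the formula for $\partial_{x_3}u^{\alpha,\beta}_{{\rm h};r;\lambda f_M}$ in the proof of [FL, Proposition 3.3]. We prove Proposition 3 in the appendix. It is not used for Theorem 1.

### Previous results

The $L^2$ theory of (1) begins with Chemin, Desjardins, Gallagher and Grenier [CDGG]. Paicu [P] reached the critical space, and Paicu and Zhang [PZ] allowed large $u_{0,3}$ under an exponential smallness condition on $u_{0,h}$. Liu and Zhang [LZ] proved spatial analyticity for small, vertically analytic data when $p=2$.

Fujii and Li [FL] added time analyticity, large $u_{0,3}$ and the range (2). They deduced uniqueness for $p\le2$ from [P]. Theirs is the only proof of this result that we know of. It estimates all the derivatives $\partial_t^\alpha\partial_x^\beta u$ at once, splits the pressure into five parts, and treats one singular time weight separately. It then closes a Gronwall argument for an approximate system and passes to the limit with a compactness theory for anisotropic Besov spaces.

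### What is new

Our proof needs none of those steps. It rests on three observations.

1. Giving $u_3$ a small weight in the norm turns (1) into a small-data problem governed by one bilinear estimate.
2. The loss of a vertical derivative can be absorbed directly in the sum of the norms of the terms of a perturbation series. The a priori estimate is then itself the convergence proof.
3. The series can carry three complex parameters at no extra cost. Cauchy's inequality in these parameters gives all time and horizontal derivatives.

The polynomial smallness condition, the uniqueness for $2<p<3$, and Proposition 3 are also new.

Several devices are borrowed. A radius that shrinks at a rate set by the solution is Chemin's method; see [CGP], and [GN] for Taylor-series norms. The parameter trick is due to Masuda and Angenent; see [An, KL]. Series solutions of the Navier–Stokes equations go back to Oseen. Inequality (7) below and the idea of trading derivatives through $\nabla_h\partial_3\Delta^{-1}$ appear in [FL]; we prove what we use.

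From Littlewood–Paley theory we quote only Bernstein's inequalities and the bound $\|e^{t\Delta_h}\Delta_{kj}f\|_{L^p}\lesssim e^{-\nu4^kt}\|\Delta_{kj}f\|_{L^p}$, where $\nu>0$ is absolute [BCD, Lemmas 2.1 and 2.4]. In Sections 2 and 3, constants implicit in $\lesssim$ depend only on $p,\theta$.

## 2. Three lemmas

The weights $w_X=2^{sk+\sigma j}$ of our spaces satisfy
$$w_M=2^kw_L,\qquad w_K=2^{(1-\theta)k+\theta j}w_L,\qquad w_A=2^kw_K.$$
Bernstein's inequalities and Cauchy–Schwarz give the following facts, which we use freely:
$$\|f\|_{L^\infty}\lesssim\|f\|_A\approx\|\nabla_hf\|_K,\qquad \|f\|_M\approx\|\nabla_hf\|_L,$$
$$\|\nabla_h^2f\|_X\approx\|\Delta_hf\|_X,\qquad \|\nabla_hf\|_X^2\lesssim\|f\|_X\|\Delta_hf\|_X.$$
By density, it suffices to prove multilinear estimates for finite sums of blocks. Write $R_{il}=\partial_i\partial_l\Delta^{-1}$.

**Lemma 4.** *Let $X\in\{A,K,M,L\}$.*

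(a) $\|fg\|_X\lesssim\|f\|_A\|g\|_X$.

(b) *Each $R_{il}$ is bounded on $X$. For $i=1,2$, $\ \|R_{i3}f\|_H\lesssim\|f\|_L+\|\partial_3f\|_L$.*

(c) *If $\operatorname{div}u=0$, then*
$$\|\partial_3u_3\|_L\lesssim\|u_h\|_H,\qquad \|u_3\|_{L,\rho}\lesssim\|u_3\|_L+\rho\|u_h\|_{H,\rho}, \tag{6}$$
$$\|u_3\|_A\lesssim\|\Delta_hu_3\|_L^{1-\theta}\|\Delta_hu_h\|_L^\theta. \tag{7}$$

*Proof.* (a) The norms are $\ell^1$ sums, so we may take $f$ and $g$ to be single blocks. Let $q=\max\{p,p'\}$, where $p'$ is the conjugate exponent. Consider one group of variables, $x_h$ or $x_3$. Let $d$ be its dimension and $s$ the corresponding index of $X$. Condition (2) gives $-d/q<s\le d/p$.

Let $2^l,2^{l'},2^{l''}$ be the frequencies, in this group, of $f$, of $g$ and of a block of $fg$. Apply Hölder's inequality with the exponents in the table, and return to $L^p$ by Bernstein's inequality.

| Case | Possible $l''$ | Exponents for $f,g$ | Cost $\omega$ |
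|---|---|---|---|
| $l\le l'-3$ | $l'+O(1)$ | $\infty,\ p$ | $2^{dl/p}$ |
| $l\ge l'+3$ | $l+O(1)$ | $p,\ \infty$ | $2^{dl'/p}$ |
| otherwise | $\le l+O(1)$ | $q,\ p$ | $2^{dl/p+d(l''-l)/q}$ |

In each case $\sum_{l''}2^{sl''}\omega\lesssim2^{dl/p}2^{sl'}$. The second case uses $s\le d/p$, and the third uses $s>-d/q$.

Hölder's and Young's inequalities, hence Bernstein's, hold in mixed norms. So the exponents can be chosen independently in the two groups, and each block of $fg$ has $L^p$ norm $\lesssim\omega_h\omega_3\|f\|_{L^p}\|g\|_{L^p}$. The weighted sum over blocks factors into the two sums just estimated.

(b) The change of variables $\xi=(2^k\zeta_h,2^j\zeta_3)$ turns $(4^k+4^j)/|\xi|^2$ into $(\tau|\zeta_h|^2+(1-\tau)\zeta_3^2)^{-1}$ with $\tau\in[0,1]$. This function is smooth on $|\zeta_h|\approx|\zeta_3|\approx1$, uniformly in $\tau$. After a cutoff, its kernel is therefore uniformly bounded in $L^1$.

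Thus on the block $(k,j)$ each $R_{il}$ has $L^p$ operator norm $\lesssim1$, and $R_{13},R_{23}$ have norm $\lesssim2^{-|k-j|}$. Finally,
$$2^{-|k-j|}(w_K+w_M+w_L)\lesssim2^{-|k-j|}\big(1+2^{\max\{k,j\}}\big)w_L\le(1+2^j)w_L.$$

(c) The identity $\partial_3u_3=-\operatorname{div}_hu_h$ gives the first bound in (6). Applying it to each $\partial_3^nu$ gives the second. The identity also gives $2^{j-k}\|\Delta_{kj}u_3\|_{L^p}\lesssim\|\Delta_{kj}u_h\|_{L^p}$. Since $w_A=4^kw_L2^{\theta(j-k)}$,
$$w_A\|\Delta_{kj}u_3\|_{L^p}\lesssim4^kw_L\|\Delta_{kj}u_3\|_{L^p}^{1-\theta}\|\Delta_{kj}u_h\|_{L^p}^\theta.$$
Sum by Hölder's inequality to get (7). ∎

For divergence-free $u,v$, define the symmetric, divergence-free expression
$$B(u,v)=-\operatorname{div}Q+\nabla\Delta^{-1}\operatorname{div}\operatorname{div}Q,\qquad Q=\tfrac12(u\otimes v+v\otimes u).$$
Our spaces contain no nonzero harmonic fields, so the pressure gradient is determined by $u$. Equation (1) then reads $(\partial_t-\Delta_h)u=B(u,u)$.

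For a weight $0<\delta\le1$, put
$$\|u\|=\|u_h\|_H+\delta\|u_3\|_L,\qquad \|u\|_\rho=\sum_{n\ge0}\frac{\rho^n}{n!}\|\partial_3^nu\|.$$
Below, "sym" denotes the preceding terms with $u$ and $v$ exchanged.

**Lemma 5.** *For divergence-free $u,v$ and $X\in\{K,L\}$, uniformly in $\delta$,*
$$\|B_3(u,v)\|_X\lesssim\|\nabla_hu_h\|_K\|\nabla_hv\|_X+\|\Delta_hu_h\|_K\|v\|_X+\mathrm{sym}, \tag{8}$$
$$\|B(u,v)\|\lesssim\|\Delta_hu\|\,\|v\|+\|u_3\|_A\big(\|\partial_3v_h\|_H+\|\partial_3v_3\|_L\big)+\mathrm{sym}. \tag{9}$$
*Moreover, $\|u_3\|_A\lesssim\delta^{\theta-1}\|\Delta_hu\|$.*

*Proof.* The last claim follows from (7). With $i,a,b\in\{1,2\}$ and repeated indices summed,
$$B_3=-\partial_aQ_{a3}+R_{3a}\partial_bQ_{ab}+2R_{33}\partial_aQ_{a3}+(R_{33}-1)\partial_3Q_{33},$$
$$B_i=-\partial_aQ_{ai}+R_{ia}\partial_bQ_{ab}-\partial_3Q_{3i}+2R_{ia}\partial_3Q_{3a}+R_{i3}\partial_3Q_{33}.$$

By incompressibility, each derivative of $Q$ in $B_3$ is a combination of products $u_a\partial_bv_l$ and $(\partial_bu_a)v_l$, $l\le3$, and their symmetric versions. Put the first factor in $A$ and apply Lemma 4(a),(b). This proves (8). It also bounds $\delta\|B_3\|_L$ as required in (9), because
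$$\|\nabla_hu\|\,\|\nabla_hv\|\lesssim\|\Delta_hu\|\,\|v\|+\|\Delta_hv\|\,\|u\|.$$

For $B_i$, note that $\|\nabla_hu_h\|_A+\|\partial_3u_3\|_A\lesssim\|\Delta_hu\|$. Lemma 4 then gives
$$\|\partial_a(u_bv_i)\|_H\lesssim\|\Delta_hu\|\,\|v\|+\mathrm{sym},$$
$$\|\partial_3(u_3v_a)\|_H\lesssim\|\Delta_hu\|\,\|v\|+\|u_3\|_A\|\partial_3v_h\|_H,$$
$$\|R_{i3}(u_3\partial_3v_3)\|_H\lesssim\|u_3\|_A\|\partial_3v_3\|_L+\|\partial_3u_3\|_A\|\partial_3v_3\|_L+\|u_3\|_A\|\partial_3^2v_3\|_L.$$
By (6), the last two terms are $\lesssim\|\Delta_hu\|\,\|v\|+\|u_3\|_A\|\partial_3v_h\|_H$. These three bounds and their symmetric versions cover every term of $B_i$. ∎

We need two facts about the analytic norms. First, by Leibniz's rule, a bilinear estimate such as (9) remains true, with the same constant, when every norm is replaced by its version of radius $\rho$. Second, by convexity in $\rho$,
$$\|\partial_3u\|_\rho=\frac{d}{d\rho}\|u\|_\rho\le\frac{\|u\|_{\tilde\rho}}{\tilde\rho-\rho}\qquad(\rho<\tilde\rho). \tag{10}$$

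For a nonincreasing, absolutely continuous $\rho:[0,T)\to[0,\infty)$, possibly constant, define
$$E_\rho(w)=\sup_{t<T}\|w\|_{\rho(t)}+\int_0^T\Big(\|\Delta_hw\|_{\rho(t)}+t^{-1/2}\|\nabla_hw\|_{\rho(t)}+|\rho'(t)|\,\|\partial_3w\|_{\rho(t)}\Big)dt.$$
Define $E^V_\rho$ in the same way from the norm of $V$.

**Lemma 6.** *If $(\partial_t-\Delta_h)w=F$, then*
$$E_\rho(w)\lesssim\|w(0)\|_{\rho(0)}+\int_0^T\|F(t)\|_{\rho(t)}\,dt.$$
*The same holds for $E^V_\rho$, with the norms of $V$ on the right.*

*Proof.* For each component and all $n,k,j$, Duhamel's formula gives
$$\|\Delta_{kj}\partial_3^nw(t)\|_{L^p}\lesssim e^{-\nu4^kt}\|\Delta_{kj}\partial_3^nw(0)\|_{L^p}+\int_0^te^{-\nu4^k(t-\tau)}\|\Delta_{kj}\partial_3^nF(\tau)\|_{L^p}\,d\tau.$$
Also $|\rho'|\,\|\partial_3w\|_\rho=\sum_n|(\rho^n)'|\,\|\partial_3^nw\|/n!$. By Fubini's theorem, it therefore suffices to check that for every $\tau\in[0,T)$,
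$$\sup_{t\ge\tau}\rho(t)^n+\int_\tau^T\Big[(4^k+t^{-1/2}2^k)\rho(t)^n+|(\rho^n)'(t)|\Big]e^{-\nu4^k(t-\tau)}dt\lesssim\rho(\tau)^n.$$
This holds because $\rho^n$ is nonincreasing and $t^{-1/2}\le(t-\tau)^{-1/2}$. ∎

## 3. Proof of Theorem 1

### Step 1. Choice of the weight

Put
$$D=1+\frac{\|u_{0,3}\|_L}{\varepsilon},\qquad \Gamma=\frac{D^{1-\theta}}{\min\{1,\rho_0\}}\ge1.$$
The smallness hypothesis says that $\Gamma\varepsilon\le c$. Let $\kappa=1/(2-\theta)\in(\frac12,1)$. Fix radii $\rho_0/2<\rho_2<\rho_1<\kappa\rho_0$ whose ratios to $\rho_0$ depend only on $\theta$. We claim that $\delta$ can be chosen so that
$$\|u_0\|_{\rho_1}\lesssim\varepsilon,\qquad \|B(u,v)\|_\rho\lesssim\Gamma\|\Delta_hu\|_\rho\big(\|v\|_\rho+\rho_0\|\partial_3v\|_\rho\big)+\mathrm{sym}. \tag{11}$$
By Leibniz's rule, the second bound need only be checked for $\rho=0$. By (6),
$$\|u_{0,3}\|_{L,\rho_0}\lesssim\varepsilon\max\{D,\rho_0\}.$$
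In particular, $\|u_0\|_{\rho_0}$ is finite for any $\delta$.

*If $\rho_0\le D$*, take $\delta=1/D$. The first bound is immediate. The second follows from Lemma 5, since $\|\partial_3v_3\|_L\lesssim\|v\|$ and $\delta^{\theta-1}=\Gamma\min\{1,\rho_0\}$.

*If $\rho_0>D$*, take $\delta=D^{\kappa-1}\rho_0^{-\kappa}$. The second bound follows from Lemma 5, since the parenthesis in (9) is at most $\delta^{-1}\|\partial_3v\|$ and $\delta^{\theta-2}=\Gamma\rho_0$.

For the first bound in this case, Taylor's formula extends $\zeta\mapsto u_{0,3}(\cdot+\zeta e_3)$ to a holomorphic $L$-valued function on $|\operatorname{Im}\zeta|<\rho_0$. Its norm is $\lesssim\rho_0\varepsilon$ on this strip and at most $D\varepsilon$ on the real line. By the three-lines theorem, its norm is $\lesssim(D\varepsilon)^{1-\kappa}(\rho_0\varepsilon)^\kappa=\varepsilon/\delta$ for $|\zeta|\le\kappa\rho_0$. Cauchy's inequality gives $\|u_{0,3}\|_{L,\rho_1}\lesssim\varepsilon/\delta$.

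### Step 2. The series

Let $z=(z_0,z_h)\in\mathbb C\times\mathbb C^2$ lie in the polydisc $\max_i|z_i|<R$, where $R\le\frac12$ will be small. We solve
$$(\partial_t-\Delta_h)v=\mathcal L_zv+(1+z_0)B(v,v),\quad v(0)=u_0,\qquad \mathcal L_z=z_0\Delta_h+\frac{z_h\cdot\nabla_h}{2\sqrt t}. \tag{12}$$
For $z=0$ this is (1). Set $v_1=e^{t\Delta_h}u_0$ and, for $n\ge2$,
$$(\partial_t-\Delta_h)v_n=F_n:=\mathcal L_zv_{n-1}+(1+z_0)\sum_{m+l=n}B(v_m,v_l),\qquad v_n(0)=0.$$
Each $v_n$ is divergence free and polynomial in $z$. By induction, using (10), (11) and Lemma 6, $E_\rho(v_n)$ is finite on $[0,\infty)$ for every constant $\rho<\rho_0$.

Fix $z$ and $N$. For a large constant $\Lambda$, solve
$$\rho'(t)=-\Lambda\Gamma\rho_0\sum_{n\le N}\|\Delta_hv_n(t)\|_{\rho(t)},\qquad\rho(0)=\rho_1.$$
For $0\le\rho\le\rho_1$, the right side and its $\rho$-derivative are bounded by an integrable function of $t$, by (10). So the solution exists until the first time $T$ at which it reaches $\rho_2$. Put $T=\infty$ if it never does.

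Let $\mathcal E=\sum_{n\le N}E_\rho(v_n)$, computed on $[0,T)$. It is finite by (10). By (11) and the choice of $\rho'$,
$$\sum_{n=2}^N\|F_n\|_\rho\lesssim R\sum_{n\le N}\big(\|\Delta_hv_n\|_\rho+t^{-1/2}\|\nabla_hv_n\|_\rho\big)+\frac{|\rho'|}{\Lambda}\sum_{n\le N}\Big(\frac{\|v_n\|_\rho}{\rho_0}+\|\partial_3v_n\|_\rho\Big).$$
Since $\int_0^T|\rho'|\,dt\le\rho_0$, Lemma 6 gives
$$\mathcal E\lesssim\varepsilon+(R+\Lambda^{-1})\mathcal E.$$
Fix $R$ small and $\Lambda$ large, depending only on $p,\theta$. Then $\mathcal E\lesssim\varepsilon$. Consequently, for $t<T$,
$$\rho_1-\rho(t)\le\Lambda\Gamma\rho_0\,\mathcal E\lesssim c\rho_0.$$
For small $c$ this is less than $(\rho_1-\rho_2)/2$, so $T=\infty$. As $N$ was arbitrary,
$$\sum_{n\ge1}E_{\rho_2}(v_n)\lesssim\varepsilon\quad\text{on }[0,\infty),\text{ uniformly in }z. \tag{13}$$

By (10) and (11), the double series $\sum B(v_m,v_l)$ converges absolutely in $L^1_t$ for the norm $\|\cdot\|$. Hence $v(z)=\sum v_n$ solves (12).

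Let $Z$ be the Banach space with norm $\sum_l\frac{(\rho_0/2)^l}{l!}\|\partial_3^lf\|_{S(H)}$. For $f=w_h$, the $l$-th term is $\lesssim(\rho_0/(2\rho_2))^lE_{\rho_2}(w)$. So (13) gives
$$\sum_n\|v_{n,h}\|_Z\lesssim\varepsilon. \tag{14}$$
In particular, $u:=v|_{z=0}$ is a global admissible solution of (1).

### Step 3. The vertical component

Let $e_n=E_{\rho_2}(v_n)$ and $g_n=E_0^V(v_{n,3})$. We have $\|\nabla_hf\|_{L^2_tX}\lesssim\|f\|_{S(X)}$, so (8) and Lemma 6 give
$$g_1\lesssim\|u_{0,3}\|_V,\qquad g_n\lesssim Rg_{n-1}+\sum_{m+l=n}e_m(e_l+g_l).$$
Thus $G_N=\sum_{n\le N}g_n$ is finite. By (13), it satisfies $G_N\lesssim\|u_{0,3}\|_V+\varepsilon^2+(R+\varepsilon)G_N$. Recall that $\varepsilon\le c$. Decreasing $R$ and $c$ if necessary, we obtain
$$\sum_n\|v_{n,3}\|_{S(V)}\lesssim\|u_{0,3}\|_V+\varepsilon^2. \tag{15}$$

### Step 4. Uniqueness

The following statement applies to our solution when $c$ is small.

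*There is $c_0=c_0(p,\theta)>0$ such that two admissible solutions $u,\tilde u$ with the same initial value coincide, provided $\sup_t\|u_h(t)\|_H\le c_0$.*

By (6), both solutions lie in $L^\infty_t$, and their horizontal Laplacians in $L^1_t$, for some norm $\|\cdot\|_\rho$ with $\rho>0$. By Lemma 5 and (10), their nonlinear terms lie in $L^1_t$ at every smaller radius. At such radii the solutions are therefore continuous in time and, by Lemma 6, have finite $E_\rho$. It suffices to prove equality for a short time, since we can restart at the last time of agreement.

Choose a new $\delta$, and then $\rho_*\le1$, so small that $2\rho_*$ is such a radius and $\|u(0)\|_{\rho_*}<2c_0$. Put $U=u+\tilde u$ and $w=u-\tilde u$, so that
$$(\partial_t-\Delta_h)w=B(U,w),\qquad w(0)=0.$$
For a short time, $\|U\|_{\rho_*}\le4c_0$ and $\|\partial_3U\|_{\rho_*}$ is bounded. By (7) and $\|\Delta_hw_h\|_L\approx\|\nabla_hw_h\|_M$, for every $\gamma>0$,
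$$\|w_3\|_A\lesssim\delta^{\theta-1}\|\Delta_hw\|^{1-\theta/2}\|w\|^{\theta/2}\le\gamma\|\Delta_hw\|+C_{\gamma,\delta}\|w\|.$$
The resulting linear bound also holds at radius $\rho$. Taking $\gamma$ small in Lemma 5 gives, for $\rho\le\rho_*$,
$$\|B(U,w)\|_\rho\lesssim c_0\|\Delta_hw\|_\rho+b(t)\big(\|w\|_\rho+\|\partial_3w\|_\rho\big).$$
Here $b=C'(1+\|\Delta_hU\|_{\rho_*})$ is locally integrable, and $C'$ depends on $\delta$ and $U$.

Take $\rho(t)=\rho_*-c_0^{-1}\int_0^tb$ on a short interval where it stays positive. Then $b=c_0|\rho'|$ and $\int|\rho'|\le1$, so Lemma 6 gives $E_\rho(w)\lesssim c_0E_\rho(w)$. For small $c_0$, this forces $w=0$.

### Step 5. Analyticity

For real $z$, define $\tilde u$ by $v(z)(t,x)=\tilde u((1+z_0)t,\,x_h+\sqrt t\,z_h,\,x_3)$. By (12) and the chain rule, $\tilde u$ solves (1). It is admissible because our norms are translation invariant. Step 4 gives $\tilde u=u$, that is,
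$$v(z)(t,x)=u\big((1+z_0)t,\ x_h+\sqrt t\,z_h,\ x_3\big).$$

By (14) and (15), the maps $z\mapsto v_h(z)\in Z$ and $z\mapsto v_3(z)\in S(V)$ are pointwise limits of uniformly bounded polynomials. They are therefore holomorphic in the polydisc. Differentiating the last identity in the sense of distributions gives
$$\partial_{z_0}^\alpha\partial_{z_h}^{\beta_h}v\big|_{z=0}=t^{\alpha+|\beta_h|/2}\,\partial_t^\alpha\partial_{x_h}^{\beta_h}u.$$
By Cauchy's inequality,
$$\frac{R^{\alpha+|\beta_h|}}{\alpha!\,\beta_h!}\big\|t^{\alpha+|\beta_h|/2}\partial_t^\alpha\partial_{x_h}^{\beta_h}u_h\big\|_Z\lesssim\varepsilon.$$
The same holds for $u_3$ in $S(V)$, with the right side of (15). Taking $r=R/2$ and summing proves (3) and (4).

Finally, use $\|f\|_{L^\infty}\lesssim\|\nabla_hf\|_K$ and $\partial_3u_3=-\operatorname{div}_hu_h$. On each compact interval $I\subset(0,\infty)$, estimates (3) and (4) give $|\partial_t^\alpha\partial_x^\beta u|\le C_I^{1+\alpha+|\beta|}\alpha!\,\beta!$. So $u$ is jointly real analytic. ∎

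**Remark.** For $p\le2$, Bernstein's inequality embeds $K$ in Paicu's space $\dot{\mathcal B}^{0,1/2}$. Since $u\in C_tK$ and $\nabla_hu\in L^2_tK$, our solution also lies in the uniqueness class of [P], as in [FL].

## Appendix. Proof of Proposition 3

Vertical transport turns a vertical frequency $n$ into a time frequency of order $n$. We show that this is incompatible with a uniform version of (3). Suppose that uniform constants $\eta,C,r$ exist; we may take $r<1$. All implicit constants below are independent of $n\in\{1,2,4,\dots\}$.

**The data.** Choose a real Schwartz function $\psi$ with Fourier support in $\{\frac12\le|\xi_h|\le1,\ \frac12\le|\xi_3|\le1\}$, such that $W(x_h):=\partial_1\psi(x_h,0)$ is not identically zero. Put
$$U=(-\partial_3\psi,0,\partial_1\psi),\qquad\varphi=(-\partial_2\psi,\partial_1\psi),\qquad u_0^n=U+\big(\varphi(x_h,nx_3),0\big).$$
These data are divergence free.

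Let $Y=A\cap H$, which is an algebra by Lemma 4(a). The dilation $x_3\mapsto nx_3$ multiplies the $\dot{\mathfrak B}_p^{s,\sigma}$ norm by $n^{\sigma-1/p}\le1$. After multiplying $\psi$ by a constant, we thus have $\|u_0^n\|_Y\le a$ for all $n$, with $a$ as small as we wish.

Bernstein's inequality gives $\|u^n_{0,h}\|_{H,1/n}\lesssim a$. So (5) holds with $\rho_0=1/n$ when $a$ is small. Let $u^n$ be the supposed solution. By (3) and (4), it is admissible.

**The solution for $t<1/n$.** Form the series of Step 2 with $z=0$. Its $l$-th term has Fourier support in $|\xi_h|\le l$, $|\xi_3|\le ln$. Hence
$$\|B(v_i,v_j)\|_Y\lesssim(i+j)\,n\,\|v_i\|_Y\|v_j\|_Y.$$
The heat flow is a contraction on $Y$, and $\sum_{i+j=l}i^{-2}j^{-2}\lesssim l^{-2}$. Induction therefore gives
$$\|v_l(t)\|_Y\le a\,l^{-2}(C_1ant)^{l-1},\qquad C_1=C_1(p,\theta).$$
For small $a$ and $t<1/n$, this is at most $2^{1-l}a$. By Bernstein's inequality, the sum is an admissible solution on $[0,1/n)$, with $H$ norm at most $2a\le c_0$. By Step 4 it equals $u^n$. On this interval, then,
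$$\|u^n\|_A+\|\nabla_hu^n\|_A+\|\Delta_hu^n\|_A+n^{-1}\|\partial_3u^n\|_A\lesssim1.$$

By incompressibility, the pressure satisfies
$$-\Delta P=\operatorname{div}_h\operatorname{div}_h(u^n_h\otimes u^n_h)+2\partial_3(u^n_h\cdot\nabla_hu^n_3).$$
Lemma 4 gives $\|\nabla P\|_A\lesssim\|u^n\|_A\|\nabla_hu^n\|_A\lesssim1$. Thus $|(\partial_t+u_3^n\partial_3)u^n|\lesssim1$.

Since $\partial_3u_3^n=-\operatorname{div}_hu_h^n$ is bounded, so is $\partial_tu^n_3$. It follows that $u^n_3=W(x_h)+O(t+|x_3|)$. Hence $g_n(s,x_h,y):=u^n_h(s/n,x_h,y/n)$ satisfies
$$|(\partial_s+W\partial_y)g_n|\lesssim(1+|y|)/n\qquad(0<s<1).$$
Integrating along characteristics gives, for $0<s<1$,
$$g_n(s,x_h,y)=U_h(x_h,0)+\varphi\big(x_h,y-sW(x_h)\big)+O\big((1+|y|)/n\big).$$

**The contradiction.** For $s>0$, put $\Phi_n(s)=\int g_n(s)\cdot\varphi\,dx_h\,dy$. Let $\hat\varphi$ be the Fourier transform of $\varphi$ in $y$. Since $\int\varphi\,dy=0$, Plancherel's theorem gives, for $0<s<1$,
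$$\Phi_n(s)\longrightarrow\Phi(s):=\frac1{2\pi}\int\cos\big(s\xi W(x_h)\big)\,|\hat\varphi(x_h,\xi)|^2\,dx_h\,d\xi.$$
The function $\Phi$ is even, entire and of exponential type. It is not constant: $\Phi''(0)=-\int W^2|\partial_y\varphi|^2<0$, because $W$ and $\partial_y\varphi$ are nonzero and real analytic.

Pairing with $\varphi$ is bounded on $K$, and the norm of $K$ is invariant under dyadic vertical dilations. So (3) gives
$$\sum_\alpha\frac{(rs)^\alpha}{\alpha!}\,|\Phi_n^{(\alpha)}(s)|\lesssim1\qquad(s>0).$$
The $\Phi_n$ therefore extend to uniformly bounded holomorphic functions on the sector $|\arg s|<\arcsin r$.

By Montel's theorem and the identity theorem, $\Phi$ is bounded on this sector. By evenness, it is bounded on the opposite one. The two remaining sectors have opening less than $\pi$, so the Phragmén–Lindelöf principle bounds $\Phi$ there too. By Liouville's theorem $\Phi$ is constant, a contradiction. ∎
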